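\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title[Classifying spaces of gauge groups over $4$-manifolds]{The mod-$p$ cohomology of the classifying spaces of $SU(2)$-gauge groups over simply-connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $X$ be a simply-connected closed oriented $4$-manifold, and let $\g_k(X)$ be the gauge group of the $SU(2)$-bundle over $X$ with second Chern number $k$. For every $X$, every $k$ and every prime $p\ge 5$, we identify the mod-$p$ cohomology of $B\g_k(X)$, in all degrees and as a module over $H^*(BSU(2))$, with the cohomology of an explicit minimal complex built from the intersection form of $X$.
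\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}

The \emph{gauge group} $\g(P)$ of a principal $G$-bundle $P\to X$ consists of the bundle automorphisms of $P$ lying over the identity of $X$. Its classifying space is the homotopy quotient of the space of connections on $P$. By \cite{AB,G} it has the homotopy type of the component of $\map(X,BG)$ which classifies $P$.

When $X$ is a closed $4$-manifold and $G=SU(2)$, the rational cohomology of $B\g(P)$ is the source of Donaldson's invariants \cite{D}, and torsion classes impose relations on these invariants \cite{AMR}. Kishimoto and Theriault \cite{KT} raise the problem of calculating the mod-$p$ homology of $B\g(P)$ over closed $4$-manifolds, and they study the case $X=S^4$. For a general simply-connected $4$-manifold only partial information has been available. Masbaum \cite{Ma} studied part of the cohomology ring. Theriault \cite{Th} decomposed the classifying space of the pointed gauge group at odd primes for which $G$ is homotopy commutative, and deduced part of the mod-$p$ homology of $B\g(P)$. More is known when the base is $S^2$ \cite{Ka,Ta}.

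In this paper we solve the problem for $G=SU(2)$ and $p\ge5$, for every bundle over every simply-connected closed oriented $4$-manifold $X$. Throughout, $G=SU(2)$, $p\ge 5$, and (co)homology has coefficients in $\F=\Z/p\Z$. Let $\g_k(X)$ be the gauge group of the bundle with $c_2=k$, and let $M_k$ be the corresponding component of the pointed mapping space $\map^*(X,BG)$. The evaluation fibration
\begin{equation}
  \label{evaluation}
  M_k\to B\g_k(X)\to BG
\end{equation}
makes $H^*(B\g_k(X))$ a module over $H^*(BG)=\F[x]$, where $x=-4c_2$.

The answer is expressed by functions of $p$-adic variables. Let $A=\F[t]$, where $|t|=2$ and $t^2=x$. For a variable $\nu\in\Z_p$ and $w\ge1$, let $D_w=D_w(\nu)$ be the graded ring of functions $\Z_p\to A$ with $A$-basis $t^{wn}\binom{\nu}{n}$ for $n\ge0$. If $\delta_j(\nu)\in\F$ denotes the $j^{th}$ $p$-adic digit of $\nu$, then Lucas' theorem gives
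\begin{equation}
  \label{Lucas}
  D_w=A[\zeta_0,\zeta_1,\ldots]/(\zeta_j^p-t^{(p-1)p^jw}\zeta_j),\qquad\zeta_j=t^{p^jw}\delta_j(\nu).
\end{equation}
Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be coordinates on $H^2(X;\Z_p)$ coming from an integral basis, and let $q(\lambda)=\langle\lambda^2,[X]\rangle$. Put $m_i=p^i-1$ and $w_i=p^{i+1}-1$. With tensor products over $A$, define
\[
  R=\bigotimes_{\alpha=1}^lD_1(\lambda_\alpha),\qquad\widetilde{R}=R\otimes\bigotimes_{i\ge1}D_{m_i}(\nu_i).
\]
Let $f_0=q(\lambda)+k+\sum_{i\ge1}p^i\nu_i$, and let $f_i=\nu_i$ for $i\ge1$. For $i,j\ge0$ set
\[
  z_{ij}=t^{p^jw_i}\delta_j(f_i),\qquad\bar{z}_{ij}=z_{ij}^{p-1}-t^{(p-1)p^jw_i}.
\]
Vandermonde's identity shows that $t^{2n}\binom{f_0}{n}\in\widetilde{R}$, so all of these elements lie in $t\widetilde{R}$. Since $z_{ij}\bar{z}_{ij}=0$, we can form the following tensor product of periodic complexes over $\widetilde{R}$:
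\[
  \widetilde{K}(X,k)=\bigotimes_{i,j\ge0}\Bigl(\widetilde{R}\xleftarrow{z_{ij}}\widetilde{R}\xleftarrow{\bar{z}_{ij}}\widetilde{R}\xleftarrow{z_{ij}}\widetilde{R}\xleftarrow{\bar{z}_{ij}}\cdots\Bigr).
\]
In each factor the leftmost generator has degree $0$ and the arrows have degree $1$. The involution $(t,\lambda,\nu)\mapsto(-t,-\lambda,\nu)$ fixes every $z_{ij}$ and $\bar{z}_{ij}$. Let $K(X,k)$ be the invariant subcomplex. It is a complex of free $\F[x]$-modules of finite type.

\begin{theorem}
  \label{main}
  Let $X$ be a simply-connected closed oriented $4$-manifold, let $k\in\Z$ and let $p\ge5$. Then there is an isomorphism of graded $\F[x]$-modules
  \[
    H^*(B\g_k(X))\cong H^*(K(X,k)).
  \]
\end{theorem}

The differential of $K(X,k)$ is divisible by $x$, so no smaller complex of free modules has this cohomology. Theorem \ref{main} therefore determines the ranks of all differentials in the Serre spectral sequence of \eqref{evaluation}. Some cases are worked out in Corollaries \ref{low} and \ref{CP2}.

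In particular, that spectral sequence never collapses, so the tensor product formula of \cite[Theorem 1.1]{KT} does not hold for $SU(2)$. When $p\nmid k$ this can be confirmed directly. The universal bundle over $S^4\times B\g_k(S^4)$ has $c_2=k\iota-x/4$, where $\iota$ generates $H^4(S^4)$, and $\mathcal{P}^1c_2$ is a unit multiple of $c_2^{(p+1)/2}$. Comparing coefficients of $\iota$ gives $kx^{(p-1)/2}=0$.

To prove Theorem \ref{main} we restrict the conjugation action on $M_k$ to a circle, and express $M_k$ as a homotopy pullback of $(\Omega S^3)^l$ and $\Omega^3S^{2p+1}$ over $\Omega S^{2p-1}$. The main work is to replace this diagram by an algebraic one at the level of equivariant cochains. For $(\Omega S^3)^l$ the obstructions vanish because they are highly divisible by $t$. For $\Omega^3S^{2p+1}$ we build a model by studying homology operations in the homotopy fixed point spectral sequence, in the spirit of Bruner and Rognes \cite{BR}.

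We also obtain the ring structure modulo $x$-torsion. Let $R^+\subset R$ be the invariant subring, which is the cohomology of $\map(\bigvee_lS^2,BG)$. Let
\[
  V_k=\{\lambda\in H^2(X;\Z_p)\mid q(\lambda)=-k\}.
\]

\begin{theorem}
  \label{quadric}
  Under the hypotheses of Theorem \ref{main}, restriction to the $2$-skeleton of $X$ induces a surjection of rings
  \[
    R^+\to H^*(B\g_k(X))/(x\text{-power torsion})
  \]
  whose kernel consists of the functions vanishing on $V_k$. In particular, $x$ is nilpotent in $H^*(B\g_k(X))$ if and only if $q$ does not represent $-k$ over $\Z_p$.
\end{theorem}

The integral points of $V_k$ correspond to reductions of the bundle to a circle. So mod-$p$ cohomology detects $p$-adic reductions, and these exist whenever $l\ge3$, even if the bundle has no reducible connection. We do not determine the products of torsion classes, and the primes $2$ and $3$ are not covered. The essential use of $p\ge5$ is in Lemma \ref{formal}.

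%%%%% Section 2 %%%%%

\section{James constructions on representation spheres}

Let $T$ be a maximal torus of $G/\{\pm1\}$ and let $L$ be its standard representation. Identify $H^*(BT)$ with $A$ by $t=c_1(L)$. Write $S^{wL}$ and $S(wL)$ for the one-point compactification and the unit sphere of $L^{\oplus w}$, and put
\[
  J(w)=\Omega\Sigma S^{wL}.
\]
Under conjugation $G=\Sigma S^L$, so $J(1)=\Omega G$. The fixed space of $J(w)$ is $\Omega S^1\simeq\Z$.

Chains and cochains of $T$-spaces are regarded as objects of the symmetric monoidal $\infty$-category $\mathcal{C}$ of $\F$-chain complexes with $T$-action, in which equivalences are detected on underlying complexes. Algebras and coalgebras are understood in the $E_1$ sense, and a bialgebra is an algebra in coalgebras. Our reference for these notions is \cite{L1}. By the Eilenberg--Moore theorem, $C^*$ takes a homotopy pullback of $T$-spaces of finite type over a simply-connected base to a relative tensor product in $\mathcal{C}$.

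We first construct a functor from algebra to $\mathcal{C}$. Let $\mathcal{V}$ be the topological category of finite dimensional complex vector spaces and linear injections, which is symmetric monoidal under direct sum. The following lemma is a variant of a construction of Lurie \cite{L2}; related $E_2$-structures appear in \cite{AP}.

\begin{lemma}
  \label{E2}
  There is an $E_2$-monoidal functor from the ordered monoid $\N$ to $\mathcal{V}$ which sends $n$ to a space of dimension $n$.
\end{lemma}

\begin{proof}
  Let $\mathcal{N}_r$ be the space of chains $E_0\le\cdots\le E_r$ of finite effective divisors on the open unit disc. Its components are products of symmetric powers of the disc, so they are contractible. The little discs operad acts on the simplicial space $\mathcal{N}_\bullet$ by transporting and adding divisors. Taking degrees is therefore an equivalence of $E_2$-algebras from $\mathcal{N}_\bullet$ to the nerve of $\N$.

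  Assign to a divisor $E$ the space $\Gamma(\mathcal{O}(E)/\mathcal{O})$ of principal parts with poles bounded by $E$. This gives a flag of vector bundles over $\mathcal{N}_r$, and hence a map from $\mathcal{N}_\bullet$ to the simplicial topological stack of flags of vector spaces. Principal parts are transported by affine embeddings, and disjoint unions of divisors give direct sums. So this is a map of algebras over the little discs operad. Passing to homotopy types preserves finite products and turns the stack of flags into the complete Segal space of $\mathcal{V}$.
\end{proof}

Let $\mathcal{D}$ be the derived $\infty$-category of $A$-modules graded in even non-negative degrees. It is the category of functors from $\N$ to $\F$-complexes, with Day convolution. Compose the functor of Lemma \ref{E2} with $W\mapsto\widetilde{C}^*(S^{W\otimes L})$ and extend by colimits \cite[\S4.8.1]{L1}. This gives a colimit-preserving $E_2$-monoidal functor
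\[
  \rho\colon\mathcal{D}\to\mathcal{C},\qquad\rho(t^nA)=\widetilde{C}^*(S^{nL}).
\]
Being $E_2$-monoidal, $\rho$ preserves bialgebras and tensor products of algebras, as well as modules and relative tensor products.

Let $\rho'$ be the right adjoint of $\rho$. The part of $H_s(\rho'C)$ of internal degree $2n$ is $H^{2n-s}(C^{hT})$, and we call $2n-s$ the total degree. If $H_*(M)$ is bounded below and of finite type in the total degree, then the unit of the adjunction gives an isomorphism of $A$-modules
\begin{equation}
  \label{cohomology of rho}
  H^*(M)\cong H^*((\rho M)^{hT}).
\end{equation}
Indeed, $M$ is a sum of shifts of $A$ and $A/t^r$, and for these the claim follows from the Thom isomorphism. If $M$ is a free module, then $H^*(\rho M)=M/tM$.

The ring $D_w$ is a bialgebra with coproduct $f(\nu)\mapsto f(\nu+\nu')$. It is a Rees algebra of integer-valued polynomials, as used in \cite{MRT}.

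\begin{proposition}
  \label{James}
  There are equivalences of bialgebras $C^*(J(w))\simeq\rho(D_w)$. For $m\le w$, the inclusion $J(m)\to J(w)$ corresponds up to homotopy to $D_w\subset D_m$. Restriction of $H_T^*(J(w))=D_w$ to the fixed component $n\in\Z$ is evaluation at $n$.
\end{proposition}

\begin{proof}
  Let $W,W'$ be non-unital coalgebras in $\mathcal{V}$ with $0<\dim W\le\dim W'$. An $A_{r-1}$-map $W\to W'$ is extended to an $A_r$-map by filling an $(r-2)$-sphere in the space of injections $W\to W'^{\oplus r}$. This space is $(2r-2)$-connected. So the space of coalgebra maps $W\to W'$ is nonempty and connected.

  The object $w\in\N$ has a unique non-unital coalgebra structure. By the previous paragraph its image in $\mathcal{V}$ is equivalent to $\C^w$ with the diagonal, compatibly with inclusions up to homotopy. Hence $C^*(S^{wL})\simeq\rho(A\oplus t^wA)$ as augmented algebras.

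  Now $A\oplus t^wA$ is the quotient of $D_w$ obtained by restricting functions to $\{0,1\}$. Dualizing, we get a pointed coalgebra map $C_*(S^{wL})\to\rho(D_w)^\vee$. By James' theorem $J(w)$ is the free monoid on the pointed space $S^{wL}$, and the functor $C_*$ to coalgebras is monoidal and preserves colimits. So the map extends uniquely to a bialgebra map $C_*(J(w))\to\rho(D_w)^\vee$. Both sides have as homology a polynomial algebra on the class of degree $2w$, so this is an equivalence. Uniqueness of the extension gives the second statement. The third holds for $n=1$ by construction, and follows for all $n$ from the coproduct.
\end{proof}

By \eqref{Lucas}, the $D_w$-module $A$ given by evaluation at $0$ has the free resolution
\begin{equation}
  \label{resolution}
  \bigotimes_{j\ge0}\Bigl(D_w\xleftarrow{\zeta_j}D_w\xleftarrow{\zeta_j^{p-1}-t^{(p-1)p^jw}}D_w\xleftarrow{\zeta_j}\cdots\Bigr).
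\end{equation}
The next lemma shows that an even module over $C^*(J(2))$ becomes algebraic once it is restricted to $C^*(J(p-1))$.

\begin{lemma}
  \label{formal}
  Let $Z\to J(2)$ be a $T$-map, where $H^*(Z)$ is of finite type and concentrated in even degrees. Then $C^*(Z)\simeq\rho(H^*_T(Z))$ as right $\rho(D_{p-1})$-modules.
\end{lemma}

\begin{proof}
  Write $D=D_{p-1}$ and $D'=D_2$. Let $\zeta_j$ be the generators of $D'$, and put
  \[
    \omega_j=t^{2(p-1)p^j},\qquad\xi_j=\zeta_j\otimes1-1\otimes\zeta_j,\qquad\epsilon=t^{p-3}.
  \]
  The generators of $D$ are $\epsilon^{p^j}\zeta_j$. The algebra $A[\zeta_j]/(\zeta_j^p-\omega_j\zeta_j)$ has a free bimodule resolution $P'(j)$ of rank one in each degree, with differentials alternately $\xi_j$ and $\xi_j^{p-1}-\omega_j$. So $P'=\bigotimes_jP'(j)$ is a free bimodule resolution of $D'$. Let $P$ be the analogous resolution of $D$. The inclusion $D\subset D'$ is covered by the chain map $\chi\colon P\to P'$ which multiplies the generators of the $j^{th}$ factor in degrees $2a$ and $2a+1$ by $\epsilon^{ap^{j+1}}$ and $\epsilon^{ap^{j+1}+p^j}$ respectively.

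  We claim that $\chi$ can be replaced by a chain map into the $2$-skeleton $P'_{\le2}$. On $P'(j)[t^{-1}]$ define $h_j$, of degree $1$, to be $\xi_j^{p-2}/\omega_j$ on even degrees and $-1/\omega_j$ on odd degrees. Then $dh_j+h_jd=1-\pi_j$, where $\pi_j$ is $1-\xi_j^{p-1}/\omega_j$ in degree $0$ and is zero otherwise. Thus
  \[
    h=\sum_j\pi_0\otimes\cdots\otimes\pi_{j-1}\otimes h_j\otimes1
  \]
  is defined in positive degrees, and $dh+hd=1$ in degrees at least $2$.

  Take a generator of $P_2$, and let $j$ be the first factor in which it has positive degree. Then $\chi$ multiplies it by a multiple of $\epsilon^{p^{j+1}}$. On the corresponding generator of $P'_2$, the denominator of $h$ divides $\omega_0\cdots\omega_j=t^{2(p^{j+1}-1)}$. Since $p-3\ge2$, the map $h\chi_2$ has no denominators. Put $\chi_2'=\chi_2-dh\chi_2$. Then $d\chi_2'=\chi_1d$ and $\chi_2'd=d\chi_3-dhd\chi_3=0$. So $(\chi_0,\chi_1,\chi_2',0,\ldots)$ is the required chain map.

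  Let $M=H_T^*(Z)$, which is free over $A$. The complex of $D'$-modules $\rho'C^*(Z)$ has $H_0=M$ and $H_1=0$. So the $2$-skeleton of the free resolution $M\otimes_{D'}P'$ maps to it, inducing the identity on $H_0$. The composite
  \[
    M\simeq M\otimes_DP\to M\otimes_{D'}P'_{\le2}\to\rho'C^*(Z)
  \]
  is $D$-linear. Its adjoint $\rho(M)\to C^*(Z)$ is $\rho(D)$-linear and induces the isomorphism $M/tM\cong H^*(Z)$.
\end{proof}

%%%%% Section 3 %%%%%

\section{The spectral sequence of a circle action}

An object $C$ of $\mathcal{C}$ is represented by a complex with an operator $\iota$ of degree $1$ and square zero, the action of the fundamental cycle of $T$. Then $C^{hT}$ is $C[[t]]$ with differential $d=\partial+t\iota$, and $C[[t]]/t^r$ is the complex of equivariant maps $C_*(S(rL))\to C$.

Let $(E^r,d^r)$ be the $t$-Bockstein spectral sequence, with $E^1=H_*(C)$. A class $z$ survives to $E^r$ if it has a lift $\tilde{z}$ with $d\tilde{z}=t^r\tilde{u}$, and then $d^rz$ is the class of $\tilde{u}$ modulo $t$. Targets of differentials survive to every page. We write $\doteq$ for equality up to a unit of $\F$, and a formula $d^rz\doteq u$ includes the assertion that $z$ survives to $E^r$. The \emph{weight} of a class of degree $2n$ or $2n-1$ is $n$, so $d^r$ raises the weight of an even class by $r$.

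For a $T$-space $Y$ of finite type we write $E^r(Y)$ for the spectral sequence of $C_*(Y)$. The summands $A/t^r$ of $H^*_T(Y)$ generated in degree $n$ count the rank of $d^r$ on degree $n$. If $Y$ is a connected equivariant loop space, then $E^r(Y)$ is a spectral sequence of Hopf algebras, so differentials preserve primitives.

Let $Q_1$ and $Q_2$ denote the Dyer--Lashof operations $Q^n$ on degree $2n-1$ and $Q^{n+1}$ on degree $2n$. The operation $Q_1$ is defined for $E_2$-algebras \cite[Chapter III]{CLM}. The first part of the next lemma should be compared with \cite[Theorem 1.1]{BR}.

\begin{lemma}
  \label{survive}
  Let $Y$ be a $T$-space.
  \begin{enumerate}
    \item The classes which survive to $E^r(Y)$ are closed under $\beta$ and $\mathcal{P}^1_*$, and also under $Q_1$ if $Y$ is an equivariant double loop space.
    \item If the action extends to $U(p)$ with $T$ as the centre, then $d^r=0$ unless $p\mid r$.
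  \end{enumerate}
\end{lemma}

\begin{proof}
  The surviving classes form the image, on homotopy groups, of the evaluation map $\map(S(rL)_+,H\F\wedge Y_+)^{hT}\to H\F\wedge Y_+$. This map commutes with self-maps of $H\F$, and it is a map of $E_2$-algebras if $Y$ is a double loop space. This proves (1).

  For (2), the fundamental cycle of $T$ represents $p$ times a generator of $H_1(U(p);\Z)$. So modulo $p$ it bounds a singular chain $\eta$ of $U(p)$, and $\eta$ commutes with $\iota$ because $T$ is central. Hence $\nabla=\partial/\partial t+\eta$ commutes with $d$. If $d\tilde{z}=t^r\tilde{u}$, then $d\nabla\tilde{z}=t^{r-1}(r\tilde{u}+t\nabla\tilde{u})$. Therefore $rd^r=0$.
\end{proof}

Recall from \cite[Chapter III]{CLM} that
\[
  H_*(\Omega J(w))=\Lambda(u_0,u_1,\ldots)\otimes\F[v_1,v_2,\ldots],
\]
where $u_j=Q_1^ju_0$ has degree $2p^jw-1$, $v_j=\beta u_j$, and all generators are primitive. For $0<m<w$ let $F(m,w)$ be the homotopy fiber of $J(m)\to J(w)$. Since $S^{2m+1}\to S^{2w+1}$ is null homotopic, there is an isomorphism of Hopf algebras
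\[
  H_*(F(m,w))=\F[y]\otimes H_*(\Omega J(w)),\qquad|y|=2m.
\]

\begin{lemma}
  \label{universal}
  For $j\ge0$ the following hold.
  \begin{enumerate}
    \item In $\Omega J(w)$ we have $d^{(p-1)p^jw}u_j\doteq v_{j+1}\ne0$.
    \item In $F(m,w)$, with $r=w-m$, we have $d^{p^jr}y^{p^j}\doteq u_j$ and $d^{(p-1)p^jr}(y^{(p-1)p^j}u_j)\doteq v_{j+1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Proposition \ref{James} and \eqref{cohomology of rho}, the equivariant cohomology of the two spaces is that of $A\Lotimes_{D_w}A$ and $D_m\Lotimes_{D_w}A$. By \eqref{resolution}, each is a tensor product over $A$ of factors indexed by $j$.

  (1) The $j^{th}$ factor has differentials $0$ and $-t^{(p-1)p^jw}$. So nonzero differentials occur exactly on the pages $(p-1)p^jw$, and there the lowest source has the degree of $u_j$. Inductively, such a page is the free commutative algebra on $u_j,v_{j+1},u_{j+1},\ldots$. Thus $u_j$ hits $v_{j+1}$. The differential of $u_{j+1}$ is a primitive whose degree lies strictly between those of $v_{j+1}$ and $v_{j+1}^p$, so it is zero. The remaining generators are cycles by Lemma \ref{survive}(1), which completes the induction.

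  (2) Put $\epsilon=t^{p^jr}$ and $\omega=t^{(p-1)p^jm}$. The $j^{th}$ factor consists of copies of $A[\zeta]/(\zeta^p-\omega\zeta)$, with differentials $\epsilon\zeta$ and $\epsilon^{p-1}(\zeta^{p-1}-\omega)$. Use the basis $1,\zeta,\ldots,\zeta^{p-1}$ in even positions and $1,\ldots,\zeta^{p-2},\zeta^{p-1}-\omega$ in odd positions. The factor then splits into one copy of $A$ and two-term complexes given by $\epsilon$ and by $\epsilon^{p-1}$. So nonzero differentials occur exactly on the pages $p^jr$ and $(p-1)p^jr$, with lowest sources in the degrees of $y^{p^j}$ and $y^{(p-1)p^j}u_j$. Inductively, these are the only classes in those degrees on the respective pages, and they are primitive. The only primitives they can hit are $u_j$ and $v_{j+1}$. The generators $u_i$ and $v_i$ are cycles on these pages by (1), and $y^{p^{j+1}}$ lies below the lowest source on page $(p-1)p^jr$. This completes the induction.
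\end{proof}

We now map these examples to other spaces. Let $B$ be a simply-connected equivariant double loop space, let $Y=\Omega B$, and let $SL_1(Y)$ be the unit component of the multiplicative monoid $\Omega^\infty C_*(Y)$. The cobar construction is a symmetric monoidal equivalence from simply-connected pointed coalgebras to connected algebras, and it takes $C_*(B)$ to $C_*(Y)$; see \cite{HMS} and \cite[\S5.2.2]{L1}. Hence, for a simply-connected pointed $T$-space $W$, the following are equivalent data: a pointed coalgebra map $C_*(W)\to C_*(B)$, an algebra map $C_*(\Omega W)\to C_*(Y)$, and a pointed $T$-map $W\to BSL_1(Y)$.

For $W=S^{wL}$ we call such a map a \emph{$w$-point} of $B$. The space $BSL_1(Y)$ classifies free $C_*(Y)$-modules of rank one with a chosen generator of $H_0$, and $S^{wL}$ is the cofiber of $S(wL)_+\to S^0$. So a $w$-point is the same as a pair $(\mathcal{L},s)$, where $\mathcal{L}$ is a $C_*(Y)$-module in $\mathcal{C}$ and $s\in\mathcal{L}[[t]]/t^w$ is a cycle of degree $0$ whose reduction modulo $t$ freely generates $\mathcal{L}$. Restriction to $S^{mL}$ is reduction modulo $t^m$.

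Lift $s$ to a chain $\tilde{s}$ and write $d\tilde{s}=t^w\tilde{u}$. We call the class of $\tilde{u}$ in $H_{2w-1}(\mathcal{L})\cong H_{2w-1}(Y)$ the \emph{obstruction} of the point. Up to sign it is the image under $s$ of the fundamental class of $S(wL)$, as in \cite[Lemma 3.1]{BR}. So it is the clutching class of $S^{2w}\to BSL_1(Y)$, and its homology suspension is the image of the top class of $S^{2w}$ in $H_*(B)$.

Since $BSL_1(Y)$ is a loop space, a $w$-point extends uniquely to a loop map on $J(w)$. Equivalently, it extends to a bialgebra map $C_*(J(w))\to C_*(B)$, or to an $E_2$-map $C_*(\Omega J(w))\to C_*(Y)$. If $u$ is the obstruction, then up to sign the last map satisfies
\begin{equation}
  \label{images}
  u_j\mapsto Q_1^ju,\qquad v_j\mapsto\beta Q_1^ju.
\end{equation}
Here we use that the Browder bracket vanishes on both sides, so that $\beta Q_1$ is Cohen's $E_2$-operation $\zeta$. We obtain the following analogue of Kudo's transgression theorem.

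\begin{lemma}
  \label{Kudo}
  Let $z\in H_{2m}(Y)$ with $m>0$, and let $u\in H_*(Y)$ represent $d^rz$. Then for $j\ge0$,
  \[
    d^{p^jr}z^{p^j}\doteq Q_1^ju,\qquad d^{(p-1)p^jr}(z^{(p-1)p^j}Q_1^ju)\doteq\beta Q_1^{j+1}u.
  \]
\end{lemma}

\begin{proof}
  Choose a lift $\tilde{z}$ with $d\tilde{z}=t^r\tilde{u}$. After adding a multiple of $t$ to $\tilde{z}$, we may assume that $\tilde{u}$ reduces to $u$. Put $w=m+r$. Then $(C_*(Y),1+t^m\tilde{z})$ is a $w$-point with obstruction $u$, and it is trivialized on $S^{mL}$. So the composite loop map $J(m)\to J(w)\to BSL_1(Y)$ is trivialized, which gives an algebra map $C_*(F(m,w))\to C_*(Y)$. The cycle $t^m\tilde{z}$ takes the value $z$ on the bottom cell of $S(wL)/S(mL)$, so $y\mapsto\pm z$. Now apply \eqref{images} and Lemma \ref{universal}(2).
\end{proof}

%%%%% Section 4 %%%%%

\section{The equivariant homology of $\Omega^3S^3\langle3\rangle$}

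Localize at $p$. Let $B$ be the universal cover of $\Omega J(1)=\Omega^2G$, and let $B'=\Omega J(p)$. Put
\[
  Y=\Omega B\simeq\Omega^3S^3\langle3\rangle,\qquad Y'=\Omega B'\simeq\Omega^3S^{2p+1}.
\]
The $p^{th}$ James--Hopf invariant $J(1)\to J(p)$ is equivariant by naturality, and gives a loop map $B\to B'$. By \cite{To} the fiber of the James--Hopf invariant is $\C P^{p-1}$, so the fiber of $B\to B'$ is $\Omega S^{2p-1}$.

We use the following description from \cite[Chapter III]{CLM}. Let $c_1$ generate $H_{2p-2}(Y)$, and put
\[
  c_{i+1}=Q_2c_i\ \ (i\ge1),\qquad a_{i,j}=Q_1^j\beta c_{i+1}\ \ (i,j\ge0),\qquad b_{i,j}=\beta a_{i,j}\ \ (i\ge0,\ j\ge1).
\]
Then $H_*(Y)$ is the free graded commutative algebra on these primitive classes. The class $a_{i,j}$ is odd of weight $p^jw_i$. The classes $c_i$ and $b_{i,j}$ are even of weights $m_i$ and $p^jw_i-1$. The map $H_*(Y)\to H_*(Y')$ is the quotient by the ideal generated by the $a_{0,j}$ and $b_{0,j}$. The class $c_i$ suspends to a unit multiple of $u_{i-1}\in H_*(B')$. The Nishida relation gives $\mathcal{P}^1_*c_{i+1}\doteq c_i^p$, since $m_i$ is prime to $p$.

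Let $[n]\in B$, for $n\in\Z$, be the lifts of the basepoint of $\Omega^2G$. They are fixed by $T$. The space $B$ is $(2p-3)$-connected, and $S^{wL}$ is obtained from $S^0$ by attaching free cells $T\times D^{2n-1}$ with $n\le w$. Therefore:
\begin{equation}
  \label{extension}
  \text{for $w\le p-1$, a pointed $T$-map $S^0\to B$ extends to $S^{wL}$, uniquely up to homotopy.}
\end{equation}
Let $g_0\colon J(p-1)\to B$ be the loop map obtained in this way from $[1]$. We also regard $g_0$ as a $w_0$-point.

\begin{lemma}
  \label{g0}
  The obstruction of $g_0$ is a unit multiple of $a_{0,0}$, and there is an equivariant homotopy fibration sequence of loop spaces
  \[
    Y\to Y'\to J(p-1)\xrightarrow{g_0}B\to B'.
  \]
\end{lemma}

\begin{proof}
  The module $\mathcal{L}$ of $g_0$ is the chain complex of the space of paths from $[0]$ to $[1]$. This space is a component of $\Omega^3G$ whose point class suspends to $\pm u_0\in H_1(\Omega J(1))$. By Lemma \ref{universal}(1) the point class supports a nonzero $d^{p-1}$, which gives the first statement. The composite $S^{(p-1)L}\to B'$ is trivial on $S^0$, so it is null homotopic by the argument for \eqref{extension}. Thus $g_0$ lifts to a loop map into the fiber $\Omega S^{2p-1}$. The lift is nonzero on the bottom homology class, so it is an equivalence.
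\end{proof}

Set
\[
  N_i=w_i-m_i=(p-1)p^i,\qquad e_i=N_i-m_i=(p-2)p^i+1.
\]
By a \emph{block} $(z,u,v;r)$ we mean the two differentials $d^rz\doteq u$ and $d^{(p-1)r}(z^{p-1}u)\doteq v$. The first replaces the generators $z,u$ by $z^p,z^{p-1}u$, and the second removes $z^{p-1}u$ and $v$. We say that a list of differentials \emph{describes} a spectral sequence if these differentials occur and, on each page, all other generators are cycles. Each page is then a free graded commutative algebra on primitive generators, and its odd primitives are spanned by its odd generators.

\begin{proposition}
  \label{SS Y'}
  The spectral sequence of $Y'$ is described by the blocks $(c_i^{p^j},a_{i,j},b_{i,j+1};N_{i+j})$ for $i\ge1$ and $j\ge0$.
\end{proposition}

\begin{proof}
  Assume the statement for differentials of length less than $r$. If $N_i<r$, then Lemma \ref{Kudo} applied to $d^{N_i}c_i\doteq a_{i,0}$ determines $d^r$ on all generators with first index $i$.

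  Suppose that $r\le N_i$. The action on $Y'$ extends to $U(p)$. So if $d^rc_i\ne0$, then by Lemma \ref{survive}(2) its weight $m_i+r$ is $-1$ modulo $p$. Every odd generator of $E^r$ other than the $a_{h,0}$ has weight divisible by $p$. Since $m_i<m_i+r\le w_i$, we must have $r=N_i$ and $d^rc_i\doteq a_{i,0}$. This differential does occur, because the suspension of $c_i$ supports a nonzero $d^{N_i}$ in $B'$ by Lemma \ref{universal}(1). The same argument shows that $d^rc_{i+1}=0$, so the $a_{i,j}$ and $b_{i,j}$ are $d^r$-cycles by Lemma \ref{survive}(1).
\end{proof}

The pattern for $Y$ is different, in that $c_i$ hits $a_{0,i}$ before it can hit $a_{i,0}$.

\begin{proposition}
  \label{SS Y}
  The spectral sequence of $Y$ is described by
  \begin{enumerate}
    \item the blocks $(c_i^{p^j},a_{i,j},b_{i,j+1};N_{i+j})$ for $i,j\ge1$;
    \item the blocks $(c_i,a_{0,i},b_{0,i+1};e_i)$ for $i\ge1$;
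    \item the differentials $d^{(p-1)w_i}a_{i,0}\doteq b_{i,1}$ for $i\ge0$.
  \end{enumerate}
\end{proposition}

We prove this together with the existence of certain points of $B$. Write $\kappa_i=c_i^{p-1}a_{0,i}$ for $i\ge1$. Its weight $N_i+(p-1)m_i$ lies strictly between $w_i$ and $N_{i+1}$. By Lucas' theorem, $f(\nu)\mapsto f(p^i\nu)$ defines a bialgebra map $D_{p-1}\to D_{N_i}$. By Proposition \ref{James} it gives the middle arrow of an $N_i$-point
\[
  \psi_i\colon C_*(S^{N_iL})\to C_*(J(N_i))\to C_*(J(p-1))\xrightarrow{g_0}C_*(B).
\]
The top class is sent to a unit multiple of $v_1^{p^i}\ne0$. Since the homology suspension kills decomposables, the obstruction of $\psi_i$ is indecomposable.

\begin{lemma}
  \label{points}
  Let $i\ge1$, and suppose that Proposition \ref{SS Y} holds for differentials of length less than $N_i$. Then there is a $w_i$-point $g_i$ of $B$ whose obstruction is a unit multiple of $a_{i,0}$, and whose restriction to $S^{m_iL}$ is homotopic to that of $\psi_i$.
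\end{lemma}

\begin{proof}
  Omit the index $i$ from $m_i,w_i,N_i,e_i$. The lists of differentials give the following facts.
  \begin{enumerate}
    \item[(a)] The map $E^N(Y)\to E^N(Y')$ is injective in weights at most $w$. Indeed, its kernel is generated by $\kappa_i$ and the $a_{0,j},b_{0,j}$ with $j>i$.
    \item[(b)] For $e<r<N$, the differential $d^r$ vanishes on even classes of weight less than $m$. Indeed, these are spanned by $1$ and the $c_h^{p^j}$ with $h+j=i$ and $j\ge1$.
    \item[(c)] The group $E^e_{2m}(Y)$ is spanned by $c_i$, and the classes of degree $2N-1$ which become zero in $E^e(Y)$ are decomposable.
  \end{enumerate}

  Write $\psi_i=(\mathcal{L},\sigma)$, and use the same letter $\sigma$ for a lift to $\mathcal{L}[[t]]$. Multiplication by $\sigma$ is an equivalence modulo $t^N$. So it identifies $E^r(\mathcal{L})$ with $E^r(Y)$ for $r\le N$, compatibly with $d^r$ for $r<N$. By Lemma \ref{g0} the image of $\psi_i$ in $B'$ is trivial. Thus there is a module map $\mathcal{L}\to C_*(Y')$ which sends $\sigma$ to $1$, modulo $t^N$ and boundaries.

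  Consider chains $s=\sigma+t^m\tilde{z}$ such that $ds=t^n\tilde{u}$ with $N\le n\le w$. One example is $s=\sigma$ with $n=N$. Let $z,u\in H_*(Y)$ be the reductions of $\tilde{z},\tilde{u}$. Mapping to $Y'$ shows that
  \begin{equation}
    \label{in Y'}
    d^{n-m}z=u\quad\text{in }E^{n-m}(Y').
  \end{equation}

  Suppose that $n<w$. Then $n-m<N$, so $u$ is zero in $E^N(Y')$, and hence in $E^N(Y)$ by (a). Thus $u$ is a sum of reductions of chains $t^{-r}d\tilde{z}_r$, where $r<N$ and each $z_r$ is an even class of weight $n-r$ with $d^rz_r\ne0$. If $n-r<m$ then $r>e$, which contradicts (b). So $s-\sum_rt^{n-r}\tilde{z}_r$ is again congruent to $\sigma$ modulo $t^m$, and its boundary is divisible by $t^{n+1}$. Repeating this step, we reach $n=w$.

  Now $d\tilde{z}=t^N\tilde{u}-t^{-m}d\sigma$. So in $E^e(Y)$ the class $-d^ez$ is the obstruction of $\psi_i$, which is nonzero by (c). Hence $z\doteq c_i$ in $E^e(Y)$. By \eqref{in Y'} and Proposition \ref{SS Y'} we have $u\doteq a_{i,0}$ in $E^N(Y')$, and so in $E^N(Y)$ by (a). One more correction of $s$ as above makes $u\doteq a_{i,0}$ in $H_*(Y)$. Take $g_i=(\mathcal{L},s)$.
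\end{proof}

\begin{proof}
  [Proof of Proposition \ref{SS Y}]
  Assume the statement for differentials of length less than $r$. By Proposition \ref{SS Y'}, an odd primitive in the kernel of $E^r(Y)\to E^r(Y')$ is a linear combination of generators of the forms
  \begin{equation}
    \label{kernel}
    a_{0,h},\quad a_{h,0},\quad\kappa_h,\qquad\text{of weights}\quad N_h,\quad w_h,\quad N_h+(p-1)m_h.
  \end{equation}
  We examine the generators of $E^r(Y)$ in turn.

  \textit{Case 1: generators of the form $z^{p-1}u$.} These behave as stated by Lemma \ref{Kudo}.

  \textit{Case 2: $a_{i,j}$ and $b_{i,j}$ when $r\ge e_{i+1}$.} As $e_{i+1}>N_i$, the point $g_i$ exists by Lemma \ref{g0} or Lemma \ref{points}. By \eqref{images} and Lemma \ref{universal}(1), the $b_{i,j}$ are permanent cycles and $d^{(p-1)p^jw_i}a_{i,j}\doteq b_{i,j+1}$. For $j=0$ this is (3). For $j\ge1$ it shows that $d^ra_{i,j}=0$, since $a_{i,j}$ is a generator only for $r\le N_{i+j}<(p-1)p^jw_i$.

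  \textit{Case 3: $c_i^{p^j}$ with $j\ge1$.} Put $h=i+j$, so that $e_i<r\le N_h$. If $r<p^je_i$, then $d^rc_i^{p^j}=0$ by Lemma \ref{Kudo}. Otherwise $r>e_h$, and the target has weight in $[N_h,w_h)$. The only class of \eqref{kernel} in this range is $a_{0,h}$, which has already been hit. So the differential is determined by its image in $Y'$, and it is as in (1).

  \textit{Case 4: $c_i$.} Here $r\le e_i<N_i$, so $d^rc_i$ maps to zero in $Y'$. Its weight lies in $(w_{i-1},N_i]$. Hitting $\kappa_{i-1}$ would require $r=e_{i-1}-(p-1)$, and on that page $\kappa_{i-1}$ is not yet a generator. So $d^rc_i=0$ for $r<e_i$, and $d^{e_i}c_i$ is a multiple of $a_{0,i}$.

  \textit{Case 5: $a_{i,j}$ and $b_{i,j}$ when $r<e_{i+1}$.} By Case 4 the class $c_{i+1}$ survives to $E^{r+1}$. So these generators are $d^r$-cycles by Lemma \ref{survive}(1).

  It remains to show that $d^{e_i}c_i\ne0$. For $i=1$ we have $e_1=(p-1)w_0$. By Case 2 the class $\beta c_1=a_{0,0}$ does not survive this page, so neither does $c_1$.

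  Let $i\ge2$ and suppose that $d^{e_i}c_i=0$. No other listed differential has length in $[e_i,pe_{i-1})$, where $pe_{i-1}=e_i+p-1$. As long as the page does not change, the five cases continue to apply for $r$ in this interval. In Case 3 only the alternative $r<p^je_{i'}$ arises for a generator $c_{i'}^{p^j}$. In Case 4 there is no target for $c_i$, because \eqref{kernel} contains no class with weight in $(N_i,N_i+p-1]$. Thus $E^{pe_{i-1}}=E^{e_i}$ and $d^{pe_{i-1}}c_i=0$. By Lemma \ref{survive}(1), the class $\mathcal{P}^1_*c_i\doteq c_{i-1}^p$ is also a cycle on this page. But Lemma \ref{Kudo} gives $d^{pe_{i-1}}c_{i-1}^p\doteq Q_1a_{0,i-1}=a_{0,i}\ne0$, a contradiction.
\end{proof}

The points $g_i$ therefore exist for all $i$, and they assemble to an algebraic model of the map $Y'\to J(p-1)$. Let
\[
  U=\bigotimes_{i\ge1}D_{m_i}(\nu_i),\qquad U'=\bigotimes_{i\ge1}D_{w_i}(\nu_i)\subset U,
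\]
and let $D_{p-1}(\nu)$ map to $U$ by $\nu\mapsto\sum_ip^i\nu_i$.

\begin{proposition}
  \label{model}
  There is an equivalence of left $\rho(D_{p-1})$-modules $C^*(Y')\simeq\rho(U\Lotimes_{U'}A)$ which preserves the unit.
\end{proposition}

\begin{proof}
  Since $J(m_i)$ is free on $S^{m_iL}$, Lemma \ref{points} gives commutative squares of bialgebras
  \[
    \xymatrix{
      C_*(J(m_i))\ar[r]\ar[d]&C_*(J(w_i))\ar[d]^{g_i}\\
      C_*(J(p-1))\ar[r]^(.58){g_0}&C_*(B),
    }
  \]
  in which the left arrow is dual to $\rho$ applied to $\nu\mapsto p^i\nu_i$. Tensor the squares for $i\le n$, multiply in the bottom row, and take the colimit over $n$. The result is a square of pointed coalgebras whose dual is a square of algebras
  \[
    \xymatrix{
      C^*(B)\ar[r]\ar[d]&\rho(D_{p-1})\ar[d]\\
      \rho(U')\ar[r]&\rho(U).
    }
  \]
  The two arrows into $\rho(U)$ are $\rho$ applied to the given ring maps, because $\rho$ is $E_2$-monoidal. This gives a module map
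  \[
    C^*(Y')\simeq\rho(D_{p-1})\otimes_{C^*(B)}\F\to\rho(U)\otimes_{\rho(U')}\F\simeq\rho(U\Lotimes_{U'}A).
  \]

  In homology its dual is the product
  \begin{equation}
    \label{product}
    \bigotimes_{i\ge1}H_*(F(m_i,w_i))\to H_*(Y')
  \end{equation}
  of the algebra maps induced on the horizontal fibers of the original squares. On $H_*(\Omega J(w_i))$ the $i^{th}$ map is induced by $g_i$ and $Y\to Y'$. So by \eqref{images} its image contains all $a_{i,j}$ and $b_{i,j}$. Since $d^{N_i}y\doteq u_0$ and $a_{i,0}\ne0$ in $E^{N_i}(Y')$, the image of $y$ is nonzero in $E^{N_i}_{2m_i}(Y')$. By Proposition \ref{SS Y'} it is a unit multiple of $c_i$ modulo decomposables. Thus \eqref{product} is surjective. Both sides have the same Poincar\'e series, so it is an isomorphism.
\end{proof}

%%%%% Section 5 %%%%%

\section{The proof of Theorem \ref{main}}

Write $X\simeq(\bigvee_lS^2)\cup_\varphi e^4$. Let $T$ act on the bar construction $BG$ by conjugation, so that the fixed space is the classifying space of the maximal torus of $G$. Put
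\[
  Z=\map^*(\textstyle\bigvee_lS^2,BG)\simeq J(1)^l.
\]
The fixed components of $Z$ are indexed by $\lambda\in H^2(X;\Z)$. By Proposition \ref{James}, restriction to them identifies $H_T^*(Z)$ with $R$.

\begin{lemma}
  \label{attaching}
  There is a $T$-map $\theta\colon Z\to J(2)$ which sends the fixed component $\lambda$ to the fixed component $2(q(\lambda)+k)$, such that $M_k$ is equivariantly and $p$-locally equivalent to the homotopy fiber of
  \[
    Z\xrightarrow{\theta}J(2)\subset J(p-1)\xrightarrow{g_0}B.
  \]
\end{lemma}

\begin{proof}
  We work integrally until the last paragraph. The space $\map^*(X,BG)$ is the homotopy fiber of $\varphi^*\colon Z\to\Omega^2G$. Let $\Phi\colon Z\to B$ be the pointed lift of $\varphi^*$. Choose the generator $[1]$ so that the homotopy fiber of $\Phi$ over $[k]$ is $M_k$. As $(\Omega^2G)^T=\Omega^2S^1$ is contractible, the points $[n]$ represent the components of $B^T$. The sum of the line bundles with Chern classes $\lambda$ and $-\lambda$ has $c_2=-q(\lambda)$, and it defines a fixed point of $M_{-q(\lambda)}$ over $\lambda$. So $\Phi$ sends the fixed component $\lambda$ to that of $[-q(\lambda)]$.

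  The Whitehead product $S^3\to S^2\vee S^2$ induces, up to sign, the Samelson product
  \[
    \Omega G\times\Omega G\xrightarrow{\wedge}\Omega^2(G\wedge G)\to\Omega^2G.
  \]
  This identification is natural in the group, so it is equivariant. Define $\mu\colon\Omega G\times\Omega G\to J(2)$ by sending $(\alpha,\alpha')$ to the loop
  \[
    S^1\xrightarrow{\alpha}S^L\wedge S^1\xrightarrow{1\wedge\alpha'}S^L\wedge G=\Sigma S^{2L}.
  \]
  The smash product $\alpha\wedge\alpha'=(1\wedge\alpha')\circ(\alpha\wedge1)$ differs from the suspension of $\mu(\alpha,\alpha')$ only in the choice of circle coordinate to which $\alpha'$ is applied (cf.\ \cite{BH}). Interchanging two circle coordinates is homotopic to reflecting one of them. Thus the Samelson product is equivariantly homotopic to $\mu$ followed by a loop map, which we lift to a loop map $\gamma\colon J(2)\to B$.

  Twice the Hopf map is a Whitehead product, so $2\varphi$ is a sum of Whitehead products. Therefore the pointwise square $\Phi^2$ is equivariantly homotopic to $\gamma\circ\theta_1$, where $\theta_1\colon Z\to J(2)$ is a product of maps obtained from $\mu^{\pm1}$. Suppose that $\gamma$ sends the fixed component $1$ to that of $[n]$. Let $\underline{n}$ be the self-map of $\Sigma S^{2L}$ of degree $n$ in the suspension coordinate, and put $\theta_0=\Omega\underline{n}\circ\theta_1$. Then $\theta_0$ has the same effect on fixed components as $\Phi^2$, namely $\lambda\mapsto-2q(\lambda)$.

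  Now localize. By \eqref{extension} the loop maps $\gamma$ and $g_0\circ\Omega\underline{n}$ are homotopic, so $\Phi^2\simeq g_0\circ\theta_0$. Let $\theta$ be the product of the fixed loop of degree $2k$ with the pointwise inverse of $\theta_0$. Then $g_0\circ\theta\simeq[2k]\cdot\Phi^{-2}$. The self-map $b\mapsto[2k]\cdot b^{-2}$ of $B$ is a $p$-local equivalence which sends $[k]$ to the basepoint, and the lemma follows.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Lemmas \ref{g0} and \ref{attaching}, $M_k$ is $p$-locally the homotopy pullback of $Z\to J(p-1)\leftarrow Y'$, and the left map factors through $J(2)$. So Lemma \ref{formal} and Proposition \ref{model} give
  \[
    C^*(M_k)\simeq\rho(R)\otimes_{\rho(D_{p-1})}\rho(U\Lotimes_{U'}A)\simeq\rho\bigl(R\Lotimes_{D_{p-1}}U\Lotimes_{U'}A\bigr).
  \]
  Elements of $R$ are determined by their values at integral points. So by Lemma \ref{attaching}, $D_{p-1}(\nu)$ maps to $R$ by $\nu\mapsto2(q(\lambda)+k)$.

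  A tensor product of copies of $D_w$ is preserved by invertible $\Z_p$-linear changes of variables, since these preserve the degree of an integer-valued polynomial. In particular, $D_{p-1}(\nu)\otimes D_{p-1}(\nu')=D_{p-1}(\nu-\nu')\otimes D_{p-1}(\nu')$. It follows that
  \[
    R\Lotimes_{D_{p-1}}U\Lotimes_{U'}A\simeq(R\otimes U)\Lotimes_{D_{p-1}\otimes U'}A,
  \]
  where the variable of $D_{p-1}$ now acts as $2(q(\lambda)+k)-\sum_ip^i\nu_i$. Replace $\nu_i$ by $-2\nu_i$ and divide the variable of $D_{p-1}$ by $2$. The complex becomes the derived tensor product of $\widetilde{R}$ and $A$ over $\bigotimes_{i\ge0}D_{w_i}$, where the $i^{th}$ variable acts as $f_i$. By \eqref{resolution} this is $\widetilde{K}(X,k)$. Therefore \eqref{cohomology of rho} gives an isomorphism of $A$-modules
  \begin{equation}
    \label{T version}
    H_T^*(M_k)\cong H^*(\widetilde{K}(X,k)).
  \end{equation}

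  The space $B\g_k(X)$ is the Borel construction for the action of $G$ on $M_k$, and $p$ is odd. So the left side of \eqref{T version} is $H^*(B\g_k(X))\otimes_{\F[x]}A$. The involution acts trivially on $\widetilde{R}/t\widetilde{R}$, so its $(-1)$-eigenspace is $t$ times the invariant subring. Thus the right side is $H^*(K(X,k))\otimes_{\F[x]}A$. A bounded below graded $\F[x]$-module of finite type is a sum of cyclic modules, and their multiplicities can be read off after extending scalars to $A$. This proves the theorem.
\end{proof}

%%%%% Section 6 %%%%%

\section{Calculations with the complex}

\begin{proof}
  [Proof of Theorem \ref{quadric}]
  By \eqref{Lucas}, $\widetilde{R}[t^{-1}]$ is the ring of locally constant $A[t^{-1}]$-valued functions of $(\lambda,\nu_1,\nu_2,\ldots)$. After inverting $t$, the $(i,j)$ factor of $\widetilde{K}(X,k)$ is chain homotopy equivalent to the direct factor of this ring on which $\delta_j(f_i)=0$, placed in the leftmost position. So the cohomology of $\widetilde{K}(X,k)[t^{-1}]$ is the ring of locally constant functions on the common zero set of the $f_i$, which is $V_k\times\{0\}$.

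  Hence $H^*(\widetilde{K}(X,k))$ modulo torsion is the image of $\widetilde{R}$ in this ring of functions, and this equals the image of $R$. The equivalences of Lemma \ref{formal} and Proposition \ref{model} identify the map from $R$ to \eqref{T version} with the map induced by $M_k\to Z$. The Weyl group acts on $H_T^*(Z)=R$ by $(t,\lambda)\mapsto(-t,-\lambda)$, so taking invariants gives the first statement. Finally, $x$ is nilpotent exactly when $1$ is a torsion element, that is, when $V_k$ is empty.
\end{proof}

In low degrees only one factor of the complex contributes. Put $\mu_\alpha=t\lambda_\alpha$. Up to sign these are Donaldson's classes in degree $2$. Let
\[
  R_0=\F[x,\mu_1,\ldots,\mu_l]/(\mu_\alpha^p-x^{(p-1)/2}\mu_\alpha).
\]
Then $z_{00}=x^{(p-3)/2}(q(\mu)+kx)$ lies in $R_0$.

\begin{corollary}
  \label{low}
  In degrees less than $2p(p-1)-2$ there is an isomorphism of $\F[x]$-modules
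  \[
    H^*(B\g_k(X))\cong\bigl(R_0/(z_{00})\oplus\Sigma^{2p-3}\operatorname{Ann}_{R_0}(z_{00})\bigr)\otimes\F[\gamma_0,\gamma_1,\ldots,\gamma_l],
  \]
  where $|\gamma_0|=2p-2$ and $|\gamma_1|=\cdots=|\gamma_l|=2p$.
\end{corollary}

\begin{proof}
  The Koszul complex of $z_{00}$ is a subcomplex of $K(X,k)$ which contains all elements of degree less than $2p(p-1)-2$. By \eqref{Lucas}, the invariant subring of $\widetilde{R}$ is free over $R_0$, and in this range a basis is counted by the monomials in $t^{p-1}\delta_0(\nu_1)$ and the $t^p\delta_1(\lambda_\alpha)$.
\end{proof}

We close with a family for which the whole Poincar\'e series is a product.

\begin{corollary}
  \label{CP2}
  If $-k$ is not a square modulo $p$, then the Poincar\'e series of $H^*(B\g_k(\C P^2))$ is
  \[
    \frac{1-s^{2p-2}}{(1+s^{2p-3})(1-s^2)(1-s^4)}\prod_{i\ge0}\frac{1}{1-s^{2w_i}}\prod_{i,j\ge0}\frac{1+s^{2p^jw_i-1}}{1-s^{2p^{j+1}w_i-2}}.
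  \]
\end{corollary}

\begin{proof}
  The function $\lambda^2+k$ is nowhere zero modulo $p$. So $z_{00}$ is not a zero divisor and $\bar{z}_{00}=0$. The inverse of this function is a polynomial of degree at most $p-1$ on $\F$, so $t^{2(p-1)}\in z_{00}\widetilde{R}$. All other $z_{ij}$ and $\bar{z}_{ij}$ are divisible by $t^{p(p-3)}$, and so they vanish in $\widetilde{R}/(z_{00})$. Thus the cohomology of $\widetilde{K}(\C P^2,k)$ is free over $\widetilde{R}/(z_{00})$ on those generators which lie in an even position in the $(0,0)$ factor. Counting them gives the formula.
\end{proof}

%%%%% References %%%%%

\end{document}
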